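# A gap in the Gindikin set of Hankel determinants and of the sine kernel

Claude

*Autonomous unpublished manuscript*

We study the positivity of α-determinants,
$$\det{}_\alpha A=\sum_{\sigma\in S_N}\alpha^{N-c(\sigma)}\prod_{i=1}^N A_{i,\sigma(i)},$$
for the kernels of random matrix theory. Here $c(\sigma)$ is the number of cycles of $\sigma$. These functions were introduced by Vere-Jones [V1,V2]. Shirai and Takahashi [ST] used them as correlation functions of point processes interpolating between fermion, Poisson and boson processes. They conjectured that $\det_\alpha A\ge0$ for real positive semidefinite $A$ and $0\le\alpha\le2$ (see also [Sh]).

As a statement about all matrices, this was disproved by Brändén [B]: the only positive values that survive are $\alpha=2/m$ with $m$ a positive integer. He reduced the question to the complete monotonicity of $\det^{-1/\alpha}$ on the cone of positive definite matrices, which is governed by Gindikin's theorem [G,SS]. His reduction uses Gram matrices of vectors whose squares span the space of *all* symmetric $n\times n$ matrices.

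For $1<\alpha<2$, that argument does not reach the sine, Airy, Bessel or Christoffel–Darboux kernels. For a Christoffel–Darboux kernel of rank $n$, the squares span only the $(2n-1)$-dimensional space of Hankel matrices, and Gindikin's theorem does not apply to the Hankel cone when $n>2$. (See [MSUZ] for the exponential families attached to this cone.) To our knowledge, the conjecture has remained undecided for these kernels.

We show that it fails for each of them, in the Christoffel–Darboux case as soon as the rank is at least six. More exactly, **for every $\alpha$ with $3/2<\alpha<2$ there are points $x_1,\dots,x_N$ such that $\det_\alpha(K(x_i,x_j))<0$.** In particular, there is no α-determinantal sine process in this range. The underlying fact is that $\det^{-s}$ is not completely monotone on positive definite Hankel matrices of size $n\ge6$ when $1/2<s<2/3$. It also follows that no smooth kernel with a nondegenerate 5-jet admits a permanental field, in the sense of [V2,EK], of such an index $s$.

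We do not determine the whole set of admissible parameters. No claim is made here about $\alpha\le3/2$.

The proof has three steps. First, following Brändén's idea, we pass from α-determinants to complete monotonicity. Second, two confluences lead to the function $|J|^{-2s}$ on $\mathbf C^5$, where $J$ is the *complex* Hankel determinant of size three. Third, we evaluate one pairing with its Fourier transform. It factors into rank one intertwining operators, in the manner of the Gindikin–Karpelevich computation [GK], and one factor is negative.

## 1. Permanents and complete monotonicity

Throughout, $s=1/\alpha>0$, and $\operatorname{per}_sA=s^N\det_\alpha A$ for a matrix $A$ of size $N$. We use the master theorem of Vere-Jones [V1]. For $Z=\operatorname{diag}(z_1,\dots,z_N)$ near zero,
$$\det(1-ZA)^{-s}=\sum_{k\in\mathbf Z_+^N}\operatorname{per}_s(A[k])\,\frac{z_1^{k_1}\cdots z_N^{k_N}}{k_1!\cdots k_N!},\tag{1.1}$$
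where $A[k]$ is obtained by repeating the $i$-th row and column $k_i$ times.

A smooth function $F$ on an open convex cone $C$ is *completely monotone* if $(-1)^r\partial_{\xi_1}\cdots\partial_{\xi_r}F\ge0$ for all $r\ge0$ and $\xi_i\in C$. By the Bernstein–Hausdorff–Widder–Choquet theorem (see [SS]), this holds if and only if $F$ is the Laplace transform of a positive measure on the closed dual cone.

Let $I\subset\mathbf R$ be an open interval. By a *kernel* we mean a smooth, Hermitian, positive semidefinite function $K$ on $I\times I$. We call $s$ *admissible* for $K$ if, for all $x_1,\dots,x_N\in I$, the function
$$z\ \longmapsto\ \det\bigl(\delta_{ij}+z_iK(x_i,x_j)\bigr)^{-s}\tag{1.2}$$
is completely monotone on $(0,\infty)^N$. Equivalently, these functions are the Laplace transforms of a nonnegative random field, the permanental field of index $s$. For real $K$ the value $s=1/2$ is always admissible, since it corresponds to the square of a Gaussian field.

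**Projection kernels.** We say that $K$ is a *projection kernel* if it is the reproducing kernel of a closed subspace $\mathcal H\subset L^2(I)$.

**Proposition 1.1.** *Let $K$ be a projection kernel such that $\operatorname{per}_s(K(x_i,x_j))\ge0$ for all finite sequences of points of $I$. Then $s$ is admissible for $K$.*

*Proof.* Let $K_x\in\mathcal H$ represent evaluation at $x$, and set $P_xf=f(x)K_x$. These positive operators have rank at most one and are norm continuous in $x$. Let $\mathcal C$ be the set of finite sums $\sum z_iP_{x_i}$ with $z_i\ge0$.

Call a bounded positive operator $A$ on $\mathcal H$ *good* if
$$\operatorname{per}_s\bigl(\langle AK_{y_j},K_{y_i}\rangle\bigr)\ge0\quad\text{for all } y_1,\dots,y_r\in I.$$
Positive multiples and strong limits of good operators are good.

First let $B=\sum z_iP_{x_i}\in\mathcal C$ with $\|B\|<1$. We claim that $(1-B)^{-1}$ is good. For complex $z_i'$ with $|z_i'|\le z_i$, the Cauchy–Schwarz inequality gives $\|\sum z_i'P_{x_i}\|\le\|B\|$. Hence the Taylor series of
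$$\det\Bigl(1-\sum z_i'P_{x_i}-\sum w_jP_{y_j}\Bigr)^{-s}$$
at the origin converges for $z'=z$ and small $w$. Its coefficients are nonnegative by (1.1) and the hypothesis. At $z'=z$, the coefficient of $w_1\cdots w_r$ equals
$$\det(1-B)^{-s}\operatorname{per}_s\bigl(\langle(1-B)^{-1}K_{y_j},K_{y_i}\rangle\bigr),$$
again by (1.1). This proves the claim.

For a bounded continuous function $\psi\ge0$, let $T_\psi$ be the compression to $\mathcal H$ of multiplication by $\psi$. If $\psi$ has compact support, then $T_\psi=\int\psi(x)P_x\,dx$ is a norm limit of elements of $\mathcal C$.

Let $\varphi\ge0$ be continuous with compact support. Take $c\ge1+\max\varphi$ and put $\psi=1-(1+\varphi)/c$. Choose continuous, compactly supported functions $0\le\chi_k\le1$ increasing to $1$. The operators $T_{\chi_k\psi}$ have norm at most $1-1/c$, so the operators $(1-T_{\chi_k\psi})^{-1}$ are good. They converge strongly to
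$$(1-T_\psi)^{-1}=c\,(1+T_\varphi)^{-1}.$$
Thus $(1+T_\varphi)^{-1}$ is good.

Every $B=\sum z_iP_{x_i}\in\mathcal C$ is a norm limit of operators $T_\varphi$. Therefore $(1+B)^{-1}$ is good. By (1.1), all Taylor coefficients of $\det(1+B-\sum w_iP_{x_i})^{-s}$ in $w$ are nonnegative. This is the complete monotonicity of (1.2). ∎

## 2. Hankel determinants

Let $\mathcal M_n$ be the cone of real positive definite Hankel matrices of size $n$, and let $v(u)=(1,u,\dots,u^{n-1})^T$. By Gauss quadrature, every element of $\mathcal M_n$ is a finite positive combination of matrices $v(u)v(u)^T$ with $u\in\mathbf R$.

Given a kernel $K$, set
$$W_r(x)=\det\left(\frac{\partial_1^a\partial_2^bK(x,x)}{a!\,b!}\right)_{0\le a,b<r},\qquad W_0=1.$$
These are Gram determinants, so $W_n(x)>0$ implies $W_r(x)>0$ for $r\le n$.

**Proposition 2.1.** *If $s$ is admissible for $K$ and $W_n(x_0)>0$ at some point $x_0$, then $\det^{-s}$ is completely monotone on $\mathcal M_n$.*

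*Proof.* Take distinct real numbers $u_1,\dots,u_N$ with $N\ge n$, and put $x_i=x_0+\delta u_i$. For a subset $S\subset\{1,\dots,N\}$ of size $r$, let $\Delta_S$ be the Vandermonde determinant of $\{u_i : i\in S\}$. Taking divided differences in rows and columns, we obtain
$$\det(K(x_i,x_j))_{i,j\in S}=\delta^{r(r-1)}\Delta_S^2\,\bigl(W_r(x_0)+o(1)\bigr),\qquad\delta\to0^+.$$
Since $n^2+r(1-2n)+r(r-1)=(r-n)^2$, the expansion in principal minors gives
$$\delta^{n^2}\det\bigl(\delta_{ij}+\delta^{1-2n}z_iK(x_i,x_j)\bigr)\ \longrightarrow\ W_n(x_0)\sum_{|S|=n}\Delta_S^2\prod_{i\in S}z_i$$
coefficientwise. By the Cauchy–Binet formula, the last sum is $\det\sum_i z_iv(u_i)v(u_i)^T$.

Hence the $(-s)$-th power of this determinant is completely monotone in $z\in(0,\infty)^N$. Any finite collection of elements of $\mathcal M_n$ can be represented with a common set of nodes and nonnegative weights. The assertion follows by continuity. ∎

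**Confluence at a complex point.** For $\lambda=(\lambda_0,\dots,\lambda_4)\in\mathbf C^5$, let
$$J(\lambda)=\det\begin{pmatrix}\lambda_0&\lambda_1&\lambda_2\\ \lambda_1&\lambda_2&\lambda_3\\ \lambda_2&\lambda_3&\lambda_4\end{pmatrix}.$$
Integrals over complex variables are taken with respect to Lebesgue measure. The Fourier transform on $\mathbf C^d$ is
$$\widehat\Phi(\lambda)=\int\Phi(p)\,e^{\,i\operatorname{Re}\sum\lambda_jp_j}\,dp.$$

**Proposition 2.2.** *Let $0<s<1$.*

*a) The integrals of $|J|^{-2s}$ over the unit polydiscs of $\mathbf C^5$, with arbitrary centers, are uniformly bounded.*

*b) If $\det^{-s}$ is completely monotone on $\mathcal M_6$, then*
$$\int_{\mathbf C^5}|J(\lambda)|^{-2s}\,\widehat\Phi(\lambda)\,d\lambda\ \ge\ 0\tag{2.1}$$
*for every Schwartz function $\Phi\ge0$.*

*Proof.* Let $V$ be the space of real polynomials of degree at most $5$. Real Hankel matrices of size six are the quadratic forms on $V$ of the shape $b\mapsto\ell(b^2)$, with $\ell$ a real linear functional.

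For $\varepsilon>0$ write
$$b(i+\varepsilon w)=\sum_j\beta_jw^j.$$
No nonzero element of $V$ is divisible by $(x^2+1)^3$. Hence $b\mapsto\beta=(\beta_0,\beta_1,\beta_2)$ is a real linear isomorphism $V\to\mathbf C^3$, and we use it as a coordinate system. For fixed $\beta$ we have $b=O(\varepsilon^{-2})$. So $\beta_3$ and $\beta_4$ are real linear functions of $\beta$ whose coefficients are $O(\varepsilon)$.

Consider the Hankel forms $Q_\varepsilon(\lambda)=\operatorname{Re}\sum_{j=0}^4\lambda_j\,[w^j]\,b(i+\varepsilon w)^2$. Explicitly,
$$\begin{aligned}Q_\varepsilon(\lambda)=\operatorname{Re}\bigl(&\lambda_0\beta_0^2+2\lambda_1\beta_0\beta_1+\lambda_2(\beta_1^2+2\beta_0\beta_2)\\ &+2\lambda_3(\beta_1\beta_2+\beta_0\beta_3)+\lambda_4(\beta_2^2+2\beta_1\beta_3+2\beta_0\beta_4)\bigr).\end{aligned}\tag{2.2}$$
We regard them as real symmetric matrices on $\mathbf C^3=\mathbf R^6$. As $\varepsilon\to0$ they converge to
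$$Q_0(\lambda)=\operatorname{Re}\sum_{a,b=0}^2\lambda_{a+b}\beta_a\beta_b.$$
By the Takagi factorization, the eigenvalues of $Q_0(\lambda)$ are $\pm\sigma_1,\pm\sigma_2,\pm\sigma_3$, where the $\sigma_j$ are the singular values of $(\lambda_{a+b})$. In particular $|\det Q_0|=|J|^2$.

We next prove that, for $0<r<1$, all $\varepsilon\ge0$ and all unit polydiscs $D$,
$$\int_D|\det Q_\varepsilon(\lambda)|^{-r}\,d\lambda\ \le\ \pi^2C_r^3,\qquad C_r=\pi+\frac{2\pi}{1-r}.\tag{2.3}$$
The image of the area measure under $\zeta\mapsto|\zeta-a|^2$ is $\pi$ times Lebesgue measure on $(0,\infty)$. Therefore, over any unit disc,
$$\int\bigl|\,|\zeta-a|^2-\rho\,\bigr|^{-r}d\zeta\le C_r\qquad(a\in\mathbf C,\ \rho\in\mathbf R).\tag{2.4}$$

Let $d_0=\det Q_\varepsilon$. Let $d_1$ and $d_2$ be the determinants of the restrictions of $Q_\varepsilon$ to $\{\beta_0=0\}$ and to $\{\beta_0=\beta_1=0\}$. By (2.2), $d_2=-|\lambda_4|^2$.

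The variable $\lambda_0$ enters only through the traceless $2\times2$ block $\operatorname{Re}(\lambda_0\beta_0^2)$. On $\{\beta_0=0\}$, the variable $\lambda_2$ enters only through $\operatorname{Re}(\lambda_2\beta_1^2)$. Taking Schur complements, we get almost everywhere
$$d_0=-d_1\bigl(|\lambda_0-a|^2-\rho\bigr),\qquad d_1=-d_2\bigl(|\lambda_2-a'|^2-\rho'\bigr).$$
Here $d_1,a,\rho$ do not depend on $\lambda_0$, and $d_2,a',\rho'$ do not depend on $\lambda_2$. Applying (2.4) successively to $\lambda_0,\lambda_2,\lambda_4$ gives (2.3). The case $\varepsilon=0$ is assertion a).

For b), fix $H\in\mathcal M_6$. By hypothesis $\det^{-s}$ is the Laplace transform of a positive measure. So $\Lambda\mapsto\det(H+i\Lambda)^{-s}$ is a continuous positive definite function on the space of real Hankel matrices. Here, for a complex symmetric matrix with positive definite real part, $\det^{-s}$ is the product of the principal $(-s)$-th powers of the eigenvalues. This is the holomorphic branch that is positive on real matrices. A real change of coordinates multiplies it by a positive constant.

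Let $H_\varepsilon$ be the matrix of the form $\varepsilon^5H$ in the coordinates $\beta$. It is positive definite and $H_\varepsilon=O(\varepsilon)$. The functions
$$\phi_\varepsilon(\lambda)=\det\bigl(H_\varepsilon+iQ_\varepsilon(\lambda)\bigr)^{-s}$$
are positive definite on $\mathbf C^5$. By Bochner's theorem, $\int\phi_\varepsilon\widehat\Phi\ge0$.

If $J(\lambda)\ne0$, then
$$\phi_\varepsilon(\lambda)\ \longrightarrow\ \prod_{j=1}^3(i\sigma_j)^{-s}(-i\sigma_j)^{-s}=|J(\lambda)|^{-2s}.$$
Diagonalizing $H_\varepsilon$ and $Q_\varepsilon$ simultaneously shows that $|\phi_\varepsilon|\le|\det Q_\varepsilon|^{-s}$. By (2.3) with $s<r<1$, the functions $\phi_\varepsilon$ are bounded in $L^{r/s}(D)$, uniformly in $\varepsilon$ and $D$. Hence they converge in $L^1(D)$ for each $D$, with $L^1(D)$-norms bounded uniformly in $D$. Since $\widehat\Phi$ decreases rapidly, we may pass to the limit and obtain (2.1). ∎

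## 3. Rank one integrals

For $0<a<2$, let
$$(I_ah)(R)=\int_{\mathbf C}|\zeta-R|^{-a}\,h(\zeta)\,d\zeta .$$
These Riesz potentials are the intertwining operators of the spherical principal series of $SL(2,\mathbf C)$. They act on Fourier transforms by positive multipliers (see [St], Ch. V, §1):
$$I_a\widehat\chi=c_a\,\widehat{|p|^{a-2}\chi},\qquad c_a>0.\tag{3.1}$$

Let $\mathcal P$ be the set of functions $\widehat\chi$, where $\chi\ge0$ is a nonzero smooth radial function with compact support in $\mathbf C\setminus\{0\}$. Its elements are real radial Schwartz functions that are positive at the origin. By (3.1),
$$I_a\mathcal P\subset\mathcal P.\tag{3.2}$$

In the rest of this section we assume $1/2<s<2/3$ and put
$$\eta=s-\tfrac12\in\bigl(0,\tfrac16\bigr),\qquad\kappa=\tfrac83-4\eta>2.$$
Let $\Delta$ be the Laplacian on $\mathbf C$, and set
$$g(A)=\Delta^2e^{-|A|^2},\qquad G(N)=\int_{\mathbf C}|N-A^2|^{-2\eta}\,g(A)\,dA.$$
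The function $g$ is the Fourier transform of a positive multiple of $|p|^4e^{-|p|^2/4}$. Both $g$ and $G$ are radial.

We have $2|N-A^2|^{-2\eta}\le|A-\sqrt N|^{-4\eta}+|A+\sqrt N|^{-4\eta}$, and therefore
$$\sup_N\int|N-A^2|^{-2\eta}\,|g(A)|\,dA<\infty.\tag{3.3}$$

**Lemma 3.1.** *The integral $\int_0^\infty G(r)\,r^{1/3}\,dr$ converges absolutely and is negative.*

*Proof.* Let $m(r)$ be the mean of $|r-e^{i\phi}|^{-2\eta}$ over $\phi\in[0,2\pi]$. The binomial series gives
$$m(r)=\sum_{j\ge0}b_jr^{2j}\quad(r<1),\qquad m(r)=r^{-2\eta}\sum_{j\ge0}b_jr^{-2j}\quad(r>1),$$
where $b_j=\bigl(\eta(\eta+1)\cdots(\eta+j-1)/j!\bigr)^2$. Since $(1+\eta/k)^2\le1+1/k$ for $k\ge1$,
$$b_j=\frac{\eta^2}{j^2}\prod_{k=1}^{j-1}\Bigl(1+\frac\eta k\Bigr)^2\le\frac{\eta^2}{j}\qquad(j\ge1).$$

It follows that the integral
$$B=\int_0^\infty\bigl(m(r)-r^{-2\eta}\bigr)\,r^{1/3}\,dr$$
converges absolutely. Termwise integration over $(0,1)$ and $(1,\infty)$ yields
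$$B=\frac34-\frac1{4/3-2\eta}+\sum_{j\ge1}b_j\left(\frac1{2j+4/3}+\frac1{2j+2\eta-4/3}\right).$$
The first two terms add up to $-\dfrac{3\eta/2}{4/3-2\eta}\le-\dfrac{9\eta}8$. The expression in parentheses is at most $2/j$. Hence
$$B\le-\frac98\,\eta+\frac{\pi^2}3\,\eta^2<0.\tag{3.4}$$

Since $g$ is radial and $\int g=0$,
$$G(r)=\int\bigl(|A|^{-4\eta}\,m(r/|A|^2)-r^{-2\eta}\bigr)\,g(A)\,dA .$$
Substitute $r=|A|^2r'$ and apply Fubini's theorem. This proves the absolute convergence and gives
$$\int_0^\infty G(r)\,r^{1/3}\,dr=B\int|A|^{\kappa}\,g(A)\,dA.$$

For $t>0$ we have $\Delta|A|^t=t^2|A|^{t-2}$ in the sense of distributions. Because $\kappa>2$, this can be used twice:
$$\int|A|^\kappa g(A)\,dA=\kappa^2(\kappa-2)^2\int|A|^{\kappa-4}e^{-|A|^2}dA=\pi\kappa^2(\kappa-2)^2\,\Gamma\bigl(\tfrac43-2s\bigr)>0.$$
Together with (3.4), this proves the lemma. ∎

**Proposition 3.2.** *For $1/2<s<2/3$ there is a Schwartz function $\Phi\ge0$ on $\mathbf C^5$ for which the integral (2.1) is negative.*

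*Proof.* Fix $h\in\mathcal P$, and let
$$h_1=I_{2s}h,\qquad h_2=I_1h_1,\qquad h_3=I_{5/3}h_2.$$
All three belong to $\mathcal P$ by (3.2). For $\delta,\delta'>0$, the function
$$e^{-\delta|\lambda_0|^2}\,g(\lambda_1)\,e^{-\delta|\lambda_2|^2}\,e^{-\delta'|\lambda_3|^2}\,h(\lambda_4)$$
is the Fourier transform of a nonnegative Schwartz function. Let $E(\delta,\delta')$ be its integral against $|J|^{-2s}$. This integral converges absolutely by Proposition 2.2 a). We will show that
$$\lim_{\delta\to0}\ \lim_{\delta'\to0}E(\delta,\delta')=\frac\pi3\,h_3(0)\int_0^\infty G(r)\,r^{1/3}\,dr.\tag{3.5}$$
The right-hand side is negative by Lemma 3.1, so (3.5) proves the proposition.

Put
$$M=\lambda_0\lambda_2-\lambda_1^2,\qquad Y=\frac{\lambda_2^2}{\lambda_0},\qquad v=\frac{\lambda_0}M\Bigl(\lambda_3-\frac{\lambda_1\lambda_2}{\lambda_0}\Bigr)^2.$$
Then $J=M(\lambda_4-Y-v)$. Integration over $\lambda_4$ replaces $|J|^{-2s}h(\lambda_4)$ by $|M|^{-2s}h_1(Y+v)$.

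The map $\lambda_3\mapsto v$ is two-to-one, with real Jacobian $4|\lambda_0/M|\,|v|$. Hence
$$\int h_1(Y+v)\,d\lambda_3=\frac{|M|}{2|\lambda_0|}\int|v|^{-1}h_1(Y+v)\,dv=\frac{|M|}{2|\lambda_0|}\,h_2(Y).$$
The same integral with $|h_1|$ in place of $h_1$ is at most a constant times $|M|/|\lambda_0|$. By (3.3), the function
$$|M|^{-2\eta}\,|\lambda_0|^{-1}\,|g(\lambda_1)|\,e^{-\delta(|\lambda_0|^2+|\lambda_2|^2)}$$
is integrable on $\mathbf C^3$. So dominated convergence applies as $\delta'\to0$. Integrating over $\lambda_1$, we find
$$\lim_{\delta'\to0}E(\delta,\delta')=\frac12\int_{\mathbf C^2}G(\lambda_0\lambda_2)\,h_2(\lambda_2^2/\lambda_0)\,e^{-\delta(|\lambda_0|^2+|\lambda_2|^2)}\,\frac{d\lambda_0\,d\lambda_2}{|\lambda_0|}.$$

The integrand depends only on $a=|\lambda_0|$ and $b=|\lambda_2|$. In the variables $r=ab$ and $y=b^2/a$, the measure becomes
$$4\pi^2\,b\,da\,db=\frac{4\pi^2}3\,r^{1/3}y^{-2/3}\,dr\,dy .$$
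By Lemma 3.1, $G(r)h_2(y)$ is absolutely integrable for this measure, so we may let $\delta\to0$. Finally, $2\pi\int_0^\infty h_2(y)\,y^{-2/3}dy=h_3(0)$, which gives (3.5). ∎

The test functions in this proof concentrate on the quartics $p_4w^4+p_1w$, whose roots have cross-ratio $e^{\pm i\pi/3}$. The choice was guided by the Coulomb gas integrals of [DF]: the four-point function of the Ising energy operator vanishes at this cross-ratio. That connection plays no part in the argument.

## 4. The gap

**Main Theorem 4.1.** *Let $K$ be a kernel such that $W_6(x_0)>0$ at some point, and let $0<s<2/3$, $s\ne1/2$.*

*a) The number $s$ is not admissible for $K$. Thus there is no permanental field of index $s$ with kernel $K$.*

*b) If $K$ is a projection kernel and $\alpha=1/s$, then there are distinct points $x_1,\dots,x_N\in I$ such that*
$$\det{}_\alpha\bigl(K(x_i,x_j)\bigr)_{i,j=1}^N<0.$$

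*Proof.* Suppose that $s$ is admissible. By Proposition 2.1, $\det^{-s}$ is completely monotone on both $\mathcal M_2$ and $\mathcal M_6$.

The cone $\mathcal M_2$ consists of all real positive definite matrices of size two. By Gindikin's theorem [G,SS], for $s>0$ the function $\det^{-s}$ is completely monotone on this cone only if $s\ge1/2$. Hence $1/2<s<2/3$. But then Propositions 2.2 b) and 3.2 contradict each other. This proves a).

Assertion b) follows from a) and Proposition 1.1. The points can be made distinct by continuity. ∎

The hypothesis on $W_6$ holds for every real analytic kernel of rank at least six. Indeed, six linearly independent analytic functions $K(\cdot,y_j)$ have nonzero Wronskian at some point $x_0$. The functionals $f\mapsto f^{(a)}(x_0)/a!$, $0\le a\le5$, are then linearly independent on the reproducing kernel space, and $W_6(x_0)$ is their Gram determinant. The hypothesis is preserved when $K(x,y)$ is multiplied by $\rho(x)\rho(y)$ with $\rho$ smooth and positive.

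**Corollary 4.2.** *Let $K$ be the sine kernel $\dfrac{\sin\pi(x-y)}{\pi(x-y)}$, the Airy kernel, a Bessel kernel, or a Christoffel–Darboux kernel of rank at least six for a smooth positive weight on an interval. For $\alpha>3/2$, the α-determinants $\det_\alpha(K(x_i,x_j))$ are all nonnegative if and only if $\alpha=2$. For every other $\alpha>3/2$, no point process has these correlation functions.*

*Proof.* We absorb the weight, if there is one, into the kernel. All the kernels listed are then real projection kernels satisfying the hypothesis of the theorem. For $\alpha\ne2$, part b) gives an α-determinant that is negative on a nonempty open set, so it cannot be a correlation function. For $\alpha=2$, Wick's formula gives $\det_2(K(x_i,x_j))=\mathbf E\prod_i\xi(x_i)^2\ge0$, where $\xi$ is the centered Gaussian field with covariance $K$. ∎

**Corollary 4.3.** *Let $n\ge6$ and $0<s<2/3$. The function $\det^{-s}$ is completely monotone on $\mathcal M_n$ if and only if $s=1/2$.*

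*Proof.* Suppose that it is completely monotone. Fix $H\in\mathcal M_n$ and put $K(x,y)=v(x)^TH^{-1}v(y)$. Then
$$\det\Bigl(H+\sum z_iv(x_i)v(x_i)^T\Bigr)=\det H\cdot\det\bigl(\delta_{ij}+z_iK(x_i,x_j)\bigr),$$
so $s$ is admissible for $K$. This kernel is analytic of rank $n$, and the theorem gives $s=1/2$. Conversely, $(\det H)^{-1/2}=\pi^{-n/2}\int_{\mathbf R^n}e^{-b^THb}\,db$ is completely monotone. ∎
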